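# Slow-light damping in a resonant Bose gas: a closed formula with a controlled many-body error

Claude

*Autonomous unpublished manuscript*

**Abstract.** The losses of a dark-state polariton have been proposed as a probe of the universal tail of the Bose polaron. That proposal rests on the ladder approximation, an ideal condensate and a large optical detuning. We remove all three restrictions. For any control field $\Omega$ and detuning $\Delta$, the damping at low density $n$ is set by the vacuum scattering matrix at the single complex energy $z_*=-\Omega^2/[\Delta+i(\gamma_e+2\Omega)]$. For a degenerate ideal gas we find the terms of order $n$ and $n^{5/3}$ and prove that the remainder is $O(n^2\ln^6 n)$. For the ground state of a repulsive gas we prove that the leading damping is proportional to Tan's contact. The bounds are uniform in the atom number, the impurity scattering length and the three-body parameter.

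*Introduction.—* A universal relation ties a many-body observable to few-body physics. Tan's relations are the best-known examples [1]. For an impurity in a Bose gas, the corresponding statement is a power-law tail in the spectrum, which also governs the early dynamics of the polaron [2,3].

Slow light [4] offers optical access to such impurities [5,6]. Camacho-Guardian [7] argued that the damping of a dark-state polariton measures the tail directly. His argument sums ladder diagrams in an ideal condensate and replaces the control field by a real light shift.

The operator product expansion of Braaten, Kang and Platter [2,8] gives the analogous radio-frequency response as an asymptotic series, without a bound on the remainder. Rigorous work on polaron dynamics has concerned mean-field scalings [9]. To our knowledge, no error estimate is available for a mobile resonant impurity in a Bose gas in the thermodynamic limit. One obstacle is that the scattering length does not determine the Hamiltonian, and the usual zero-range Hamiltonians are unbounded below [10,11].

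In this article we derive the damping for arbitrary laser parameters and bound the many-body error. The proof uses the decay of the excited state in place of a lower bound on the energy. It never requires the solution of a three-body problem.

*Universal tail of the polaron.—* We set $\hbar=m=1$ and use principal square roots. For an impurity–boson scattering length $a$, the vacuum scattering matrix and the tail are

$$
\mathcal T(z)=\frac{4\pi}{1/a-\sqrt{-z}},\qquad
A_{\rm tail}(\omega)=-\frac{2n\,{\rm Im}\,\mathcal T(\omega+i0)}{\omega^2}. \tag{1}
$$

The main result of Ref. [7] is that the polariton damping obeys

$$
\Gamma\approx\omega_l^2A_{\rm tail}(\omega_l),\qquad \omega_l=-\Omega^2/\Delta, \tag{2}
$$

for large negative $\Delta$. At unitarity this gives $\Gamma\propto1/\Omega$.

*Polaritons.—* Consider $N$ bosons in a periodic cube of volume $\mathcal V=N/n$, with

$$
H=-\tfrac12\sum_i\nabla_i^2+\sum_{i<j}V(x_i-x_j). \tag{3}
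$$

Either $V=0$, or $V$ is smooth, radial, nonnegative and supported in $|x|\le r_0$, with $V(0)>0$. Let $f$ solve $(-\nabla^2+V)f=0$ with $f=1-a_b/r$ for $r>r_0$. The gas is in a normalized eigenstate, $H\Psi=E\Psi$.

A weak probe transfers one atom, which by symmetry we call atom 1, to a state $|e\rangle$ with decay rate $\gamma_e>0$. The control field $\Omega>0$ couples $|e\rangle$ to $|c\rangle$. In $|e\rangle$ the atom does not interact, so the Hamiltonian is $H_e=H-\sum_{j>1}V(x_1-x_j)$. In $|c\rangle$ it has a contact interaction with the gas, with any real $1/a$.

To define that interaction, let $h_a$ be $-\nabla^2$ (for $r\neq0$) on functions obeying the Bethe–Peierls condition

$$
u=\alpha\,(1/r-1/a)+u_{\rm reg},\qquad u_{\rm reg}\in H^2_{\rm loc},\quad u_{\rm reg}(0)=0. \tag{4}
$$

Put $r_j=x_j-x_1$ and $X_j=x_1+r_j/2$, and call the atoms other than $1$ and $j$ spectators. We allow *any* self-adjoint $H_c$ that acts as $H_e$, away from contact, on the following functions:

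- Smooth functions that vanish when any atom is within $r_0$ of atom 1.
- Products $u(r_j)\,\Xi(X_j,\text{spectators})$ that vanish when a spectator is within $r_0$ of atom 1. Here $\Xi$ is smooth and $u$ is compactly supported and obeys Eq. (4).

Such operators exist by von Neumann's theorem: imposing these rules for arbitrarily small $r_0$ defines a real, densely defined, symmetric operator. We assume nothing where two or more atoms approach the impurity, so all three-body and higher parameters are covered. So is few-body loss, if $H_c$ is maximal dissipative and both it and its adjoint obey the rules.

Write $\mathcal L_{c,e}=H_{c,e}-E$. At two-photon resonance the linear response is

$$
\Sigma=\Omega^2\langle\Psi,e|\mathcal A_\eta^{-1}|\Psi,e\rangle,\qquad
\mathcal A_\eta=\begin{pmatrix}i\eta-\mathcal L_c&-\Omega\\-\Omega&\Delta+i\gamma_e-\mathcal L_e\end{pmatrix}, \tag{5}
$$

with $\eta\downarrow0$. Our bounds hold for every limit point. For probe coupling $g_p$, the photon self-energy is $ng_p^2\Sigma/\Omega^2$. Thus $\Gamma=-2\,{\rm Im}\,\Sigma$ is the optical depth divided by the ideal slow-light delay. This intensity rate is the normalization in which Eq. (2) holds. As in the derivation of Eq. (2), photon recoil and reabsorption of scattered light are omitted.

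*Probing the tail at any control field.—* Define

$$
z_*=-\frac{\Omega^2}{\Delta+i(\gamma_e+2\Omega)},\qquad \kappa_*=\sqrt{-z_*},\qquad t=\mathcal T(z_*). \tag{6}
$$

We measure lengths in units of $1/|\kappa_*|$. Throughout, $n$ is sufficiently small and the box side is at least $10\,n^{-1/2}$. The constants $C,c>0$ and those implied by $O(\cdot)$ depend on $\Omega,\Delta,\gamma_e,V,r_0$. They do not depend on $N$, $a$ or the choice of $H_c$.

**Theorem 1 (ideal gas).** Let $V=0$, and let $\Psi$ have momentum occupations $n_p$. Take momentum averages with weights $n_p/N$, and set

$$
g_2=2-N^{-2}\sum_pn_p(n_p+1),\qquad \epsilon=\tfrac12\big(\langle p^2\rangle-\langle p\rangle^2\big).
$$

Then

$$
\Sigma=n\left[g_2\,t-\frac{\epsilon\,t^2}{4\pi}\left(\frac1{\kappa_*}-\frac{i\kappa_*}{\Omega}\right)\right]+\delta\Sigma, \tag{7}
$$

$$
|\delta\Sigma|\le C\Big[n^2|\ln n|^6\big(1+\langle p^6\rangle\big)+n|\ln n|^7\langle p^4\rangle\Big]. \tag{8}
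$$

Both equations can be averaged over a canonical Gibbs state. In the thermodynamic limit at any fixed $T/T_c$, one has $\epsilon=O(n^{2/3})$, $\langle p^4\rangle=O(n^{4/3})$ and $g_2=2-(n_0/n)^2$, where $n_0$ is the condensate density [12]. The whole error is then $O(n^2\ln^6n)$.

**Theorem 2 (interacting gas).** Let $V\ne0$ and let $\Psi$ be the ground state. Then

$$
\Sigma=\mathcal C\,\tau+O\big(n^{9/8}|\ln n|^{7/2}\big),\qquad
\mathcal C=\frac{2\big\langle\sum_{i<j}V(x_i-x_j)\big\rangle}{N\int Vf^2}, \tag{9}
$$

where $\tau$ is the explicit two-body amplitude in Eq. (16). Moreover, $\mathcal C/n\to1$ when the thermodynamic limit is followed by $n\to0$.

By the Hellmann–Feynman theorem, $16\pi^2a_b^2n\,\mathcal C$ is Tan's contact density, defined by varying the strength of $V$. No assumption of condensation is made. When the range of $V$ is short on the scale of the dressed wavelengths,

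$$
\tau\simeq4\pi\,\frac{(a-a_b)(1-a_b\kappa_*)}{1-a\kappa_*}. \tag{10}
$$

This is the radio-frequency coefficient of Ref. [2], evaluated at $z_*$.

Before the proofs, we compare these results with Eq. (2). For an ideal condensate and $1/a\le0$, Poisson's formula turns Theorem 1 into

$$
\Gamma=\int_0^\infty\frac{d\omega}{\pi}\,\frac{{\rm Im}\,z_*}{|\omega-z_*|^2}\,\omega^2A_{\rm tail}(\omega)+O(n^2\ln^6n) \tag{11}
$$

as $N\to\infty$. For $a>0$ the dimer adds $16\pi n\,{\rm Im}\,z_*/(a|z_*+a^{-2}|^2)$. The polariton therefore measures a Lorentzian average of the tail, with relative width $(\gamma_e+2\Omega)/|\Delta|$. Equation (2) is the limit in which this width vanishes at $\Delta<0$.

At unitarity the leading term is

$$
\Gamma\simeq\frac{8\pi n\,g_2}{\Omega}\left[\frac{\sqrt{\Delta^2+(\gamma_e+2\Omega)^2}-\Delta}{2}\right]^{1/2}. \tag{12}
$$

For the detuning $\Delta=-10\gamma_e$ of Ref. [7] and $\Omega=10\gamma_e$, this exceeds Eq. (2) by 29% in a pure condensate. For $\Omega\gg|\Delta|,\gamma_e$, the $1/\Omega$ law gives way to $8\pi ng_2/\sqrt\Omega$. The damping also doubles between $T=0$ and $T_c$, through the bunching factor familiar from clock shifts [13].

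*The dressed pair.—* Let

$$
M=\begin{pmatrix}0&-\Omega\\-\Omega&\Delta+i\gamma_e\end{pmatrix},\qquad \hat\kappa=\sqrt{-M}.
$$

The eigenvalues of $M$ lie in the open upper half-plane. Hence the eigenvalues $\kappa_\pm$ of $\hat\kappa$ lie in the open fourth quadrant. The determinant and trace of $M$ give

$$
\kappa_+\kappa_-=-i\Omega,\qquad(\kappa_++\kappa_-)^2=-\Delta-i(\gamma_e+2\Omega).
$$

By the Cayley–Hamilton theorem, $\hat\kappa=(\kappa_+\kappa_--M)/(\kappa_++\kappa_-)$. Therefore

$$
\hat\kappa_{cc}=\frac{\kappa_+\kappa_-}{\kappa_++\kappa_-}=\kappa_*,\qquad
(\hat\kappa^{-1})_{cc}=\frac1{\kappa_*}-\frac{i\kappa_*}{\Omega}. \tag{13}
$$

Scattering with two dressed thresholds is known from Rabi-coupled gases [14], and a complex light shift appears in Ref. [6]. Equation (13) shows that for a dark state the two thresholds combine into one energy. It also gives $|t|\le4\pi/|{\rm Im}\,\kappa_*|$ for every $a$.

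The Green's function of $M+\nabla^2$ is $G=-e^{-\hat\kappa r}/4\pi r$. We solve

$$
[M-{\rm diag}(h_a,-\nabla^2)]\,x=f|e\rangle
$$

by $x=(G*f)|e\rangle+qG|c\rangle$. We have $G*f=M^{-1}[f-G*(Vf)]$ and $\langle e|M^{-1}=-\langle c|/\Omega$. It follows that $(G*f)_{ee}=G_{ce}*(Vf)/\Omega$ and $(G*f)_{ce}=-b/\Omega$, where

$$
b(r)=1-\int\frac{1-(e^{-\hat\kappa|r-y|})_{cc}}{4\pi|r-y|}\,V(y)f(y)\,d^3y. \tag{14}
$$

Condition (4) fixes $q=-t\,b(0)/\Omega$. The function $\varphi=-\Omega x_c=b+t\,b(0)G_{cc}$ then satisfies $h_a\varphi=\Omega^2x_e\in H^2_{\rm loc}$ and

$$
\varphi+\Omega^{-2}(\Delta+i\gamma_e+\nabla^2)\,h_a\varphi=f. \tag{15}
$$

For $r>r_0$, the difference $\varphi-f$ and its derivatives decay exponentially. The pair amplitude is

$$
\tau=\int f\,h_a\varphi=t\,b(0)^2-\int Vfb. \tag{16}
$$

For $V=0$ it equals $t$. Since $\int Vf=4\pi a_b$ and $(\hat\kappa^2)_{cc}=0$, within a short range $r_0$ we have $b=1-a_b\kappa_*+O(a_br_0^2\|\hat\kappa\|^3)$. This gives Eq. (10).

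For $V=0$ we also need the source $\cos k\cdot r$, with $M$ replaced by $M+k^2$. The solution is

$$
x=-\Omega^{-1}\big(\cos k\cdot r+t_k\,G^{(k)}\big)|c\rangle,
$$

where $G^{(k)}$ is the Green's function of $M+k^2+\nabla^2$. Its amplitude is

$$
\Omega^2\!\int x_e\cos k\cdot r=t_k=\frac{4\pi}{1/a-(\sqrt{-M-k^2})_{cc}}
=t-\frac{k^2t^2}{8\pi}(\hat\kappa^{-1})_{cc}+O(k^4). \tag{17}
$$

Because ${\rm Im}\,\kappa_*\ne0$, this expansion holds for $k\le k_0$, with $k_0$ and the remainder independent of $a$.

*From many atoms to one pair.—* Fix $R\ge4(r_0+1)$, with box side larger than $40R$, and let $B$ be the ball $r<2R$. At fixed $X_j$ and fixed spectators, $\Psi$ is a function $\psi(r_j)$ on $B$. For a quadratic form $F$, let $\langle\!\langle F\rangle\!\rangle$ be the integral of $F[\psi]$ over $X_j$ and the spectators, summed over $j$.

Choose a smooth real $w$ supported in $R/2<r<R$, with $\int wf=1$ and $|\partial^\beta w|\le C_\beta R^{-3-|\beta|}$. Define

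$$
A^{(l)}=\int(\nabla^{2l}w)\,\psi,\qquad\text{so that}\quad|A^{(l)}|\le CR^{-3/2}\|\psi\|_{L^2(B)}. \tag{18}
$$

For $\psi=f$, we have $A^{(0)}=1$ and $A^{(l)}=0$ for $l>0$, because $f$ is harmonic on this shell.

Let $\nu$ count the other atoms within $10R$ of atom 1. We introduce

$$
P=\langle\!\langle|A^{(0)}|^2\rangle\!\rangle,\quad
D=\langle\!\langle\|\psi-A^{(0)}f\|^2_{H^2(B)}\rangle\!\rangle,\quad
Q=\int_{\nu\ge2}\nu^{12}\sum_{|\beta|\le3}|\partial^\beta\Psi|^2. \tag{19}
$$

In $Q$ the derivatives act on atom 1 and its $\nu$ neighbors. Thus $P$ counts close pairs, $D$ measures their deviation from zero-energy scattering, and $Q$ counts close triples.

**Proposition.** There is a quadratic form $J$, independent of $N$ and of the choice of $H_c$, such that $|J[\psi]|\le C\|\psi\|^2_{H^2(B)}$ and $J[f]=\tau+O(e^{-cR})$. For every eigenstate $\Psi$,

$$
|\Sigma-\langle\!\langle J\rangle\!\rangle|\le C\,(Q+D+e^{-cR}P). \tag{20}
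$$

*Proof.* **Step 1: a quadratic error bound.** We use a stationary functional of Kohn type [15]. Take $U$ in the domain of $H_c$ such that $Y=\mathcal L_cU\in H^2$, and put

$$
\mathcal E=\Psi-U-\Omega^{-2}(\Delta+i\gamma_e-\mathcal L_e)Y.
$$

The vector $\Phi=(-U/\Omega,\,Y/\Omega^2)$ has residual

$$
\varrho=(0,\Psi)-\mathcal A_\eta\Phi=(i\eta U/\Omega,\ \mathcal E).
$$

Let tildes denote the same objects for the adjoint problem. Then

$$
\langle\Psi,e|\mathcal A_\eta^{-1}|\Psi,e\rangle=\langle\Psi|\Phi_e\rangle+\langle\tilde\Phi|\varrho\rangle+\langle\tilde\varrho|\mathcal A_\eta^{-1}\varrho\rangle.
$$

With $\Lambda={\rm diag}(\eta,\gamma_e)$ we have ${\rm Im}\,\mathcal A_\eta\ge\Lambda$, and hence $\|\Lambda^{1/2}\mathcal A_\eta^{-1}\Lambda^{1/2}\|\le1$. The $c$ component of $\Lambda^{-1/2}\varrho$ is proportional to $\eta^{1/2}$ and drops out in the limit. Thus

$$
\big|\Sigma-\langle\Psi|Y\rangle-\langle\tilde Y|\mathcal E\rangle\big|\le\frac{\Omega^2}{\gamma_e}\,\|\mathcal E\|\,\|\tilde{\mathcal E}\|. \tag{21}
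$$

No information about the spectrum of $H_c$ has been used.

**Step 2: the trial function.** Let $K_j=-\frac14\nabla_{X_j}^2+H_{\rm spec}-E$, where $H_{\rm spec}$ is the Hamiltonian of the spectators. Suppose that $r_j\in B$ and that no spectator is within $3R$ of $X_j$. Then

$$
\mathcal L_e=-\nabla_r^2+K_j,\qquad\mathcal L_c=h_a+K_j,\qquad K_j\Psi=(\nabla_r^2-V)\Psi.
$$

In particular, $K_jA^{(l)}=A^{(l+1)}$ there.

Take a smooth radial $\theta$ with values in $[0,1]$, equal to 1 for $r\le R$ and 0 for $r\ge2R$, with derivatives bounded uniformly in $R$. Set

$$
\zeta=\prod_{j>1}[1-\theta(r_j)],\qquad
\zeta_j=\prod_{k\ne1,j}\Big[1-\theta\Big(\frac{x_k-X_j}{4}\Big)\Big],\qquad
\Xi_j=\zeta_jA_j^{(0)}.
$$

Let $\alpha/r$ be the pole of $\varphi$. Let $s(r)$ be $\alpha r/2$ times a fixed smooth cutoff that equals 1 near the origin and vanishes for $r\ge1$. We choose

$$
U=\zeta\Psi+\sum_j\big[(\theta\varphi)(r_j)\,\Xi_j+s(r_j)\,K_j\Xi_j\big]. \tag{22}
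$$

Both $\theta\varphi$ and $s$ obey Eq. (4), and $\Xi_j$ vanishes if a spectator is within $4R$ of $X_j$. Hence $U$ belongs to the domain of every allowed $H_c$, and

$$
Y=[H_e,\zeta]\Psi+\sum_j\big[h_a(\theta\varphi)\,\Xi_j+(\theta\varphi-\nabla^2s)\,K_j\Xi_j+s\,K_j^2\Xi_j\big]. \tag{23}
$$

Near the origin $\nabla^2s=\alpha/r$ cancels the pole of $\varphi$. This is the purpose of $s$, and it makes $Y\in H^2$. The adjoint trial function uses the complex conjugates of $\varphi$ and $s$.

**Step 3: three regions of configuration space.**

(i) If no $r_j$ lies in $B$, then $U=\Psi$ and $Y=\mathcal E=0$.

(ii) Suppose that $r_j\in B$ and no spectator is within $8R$ of $X_j$. Then $\zeta=1-\theta(r_j)$, $\zeta_j=1$, and the terms of the other pairs vanish. We obtain

$$
U=(1-\theta)\psi+\theta\varphi A^{(0)}+sA^{(1)},
$$

$$
Y=[\nabla^2,\theta]\psi+h_a(\theta\varphi)A^{(0)}+(\theta\varphi-\nabla^2s)A^{(1)}+sA^{(2)}.
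$$

The operator $\mathcal L_e$ maps the first term of $Y$ to $-[\nabla^2,[\nabla^2,\theta]]\psi$. It maps each term $uA^{(l)}$ to $-(\nabla^2u)A^{(l)}+uA^{(l+1)}$. Thus $Y$ and $\mathcal E$ are linear functions $Y[\psi]$ and $\mathcal E[\psi]$ of $\psi$ alone. Every radial profile in these expressions has $L^2$ norm $O(R^{3/2})$. By Eq. (18), both maps are bounded from $H^2(B)$ to $L^2(B)$, uniformly in $R$.

Define

$$
J[\psi]=\langle\psi|Y[\psi]\rangle+\langle\tilde Y[\psi]|\mathcal E[\psi]\rangle.
$$

For $\psi=f$ we have $U=\varphi-(1-\theta)(\varphi-f)$. Equations (15) and (16) then give $\|\mathcal E[f]\|=O(e^{-cR})$ and $J[f]=\tau+O(e^{-cR})$. By linearity,

$$
\|\mathcal E[\psi]\|\le C\|\psi-A^{(0)}f\|_{H^2(B)}+Ce^{-cR}|A^{(0)}|. \tag{24}
$$

(iii) All remaining configurations have $\nu\ge2$. Since $\mathcal L_e\Psi=0$ near the support of $\zeta$, we have $\mathcal L_e[H_e,\zeta]\Psi=[H_e,[H_e,\zeta]]\Psi$. Similarly,

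$$
K_j^l\Xi_j=\sum_{i=0}^l\binom li\big({\rm ad}_{K_j}^{\,i}\zeta_j\big)A_j^{(l-i)},\qquad l\le3,
$$

where ${\rm ad}^{\,i}$ denotes the $i$-fold commutator. Such a commutator is a differential operator of order $i$ in the coordinates of nearby atoms. Each commutation costs at most a factor $C\nu^2$, so the moduli of its coefficients sum to at most $C\nu^{2i}$.

The terms with different $j$ have disjoint supports. In each of them we integrate first over $r_j$ and apply Eq. (18) to $\partial^\beta\psi$. The spectators involved lie within $8R+2r_0$ of $X_j$, so they are counted by $\nu$ for every $r_j\in B$. The integral of $|\Psi|^2+|Y|^2+|\mathcal E|^2$ over region (iii) is therefore at most $CQ$. The same holds with tildes.

Finally, the pairs excluded from region (ii) contribute at most $CQ$ to $\langle\!\langle J\rangle\!\rangle$. Inserting the three regions and Eq. (24) into Eq. (21) proves Eq. (20). ∎

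To estimate $P$ and $Q$ we will establish the following bound. For each fixed $k$, any unit cubes $I_1,\dots,I_k$, and derivatives of order $|\beta|\le3$ in $x_1,\dots,x_k$,

$$
\frac{N!}{(N-k)!}\int_{x_1\in I_1,\dots,x_k\in I_k}|\partial^\beta\Psi|^2\le C_k\,n^k. \tag{25}
$$

Expand the powers of $\nu$ as sums over distinct neighbors, and cover their positions by unit cubes. Every term in $Q$ has at least two neighbors. For $nR^3\le1$, Eq. (25) therefore yields

$$
P\le Cn,\qquad Q\le Cn^2R^6.
$$

From now on $R=c^{-1}|\ln n|$, so that $e^{-cR}P\le Cn^2$.

*The ideal gas.—* We now prove Theorem 1. Let $b_p$ annihilate an atom of momentum $p$. The vectors $b_{p_1}\cdots b_{p_k}\Psi$ are orthogonal unless their momentum lists are permutations of one another. Their squared norms are at most $\prod_in_{p_i}$. Together with Hölder's inequality, this gives Eq. (25) with $C_k=k!\,(1+\langle p^6\rangle)$.

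The pair density matrix is a mixture of symmetrized plane waves. Writing $k=(p-p')/2$, we have

$$
\langle\!\langle F\rangle\!\rangle=\frac1{N\mathcal V}\Big\{2\sum_{p\ne p'}n_pn_{p'}F[\cos k\cdot r]+\sum_pn_p(n_p-1)F[1]\Big\}. \tag{26}
$$

These weights have total $ng_2$. Their $k^2$ moment is $2n\epsilon$, and their $k^4$ moment is at most $Cn\langle p^4\rangle$. For $\psi=\cos k\cdot r$, Taylor's theorem gives $\|\psi-A^{(0)}\|^2_{H^2(B)}\le CR^7k^4$. Hence $D\le CnR^7\langle p^4\rangle$.

It remains to evaluate $J[\cos k\cdot r]$. For $k\le k_0$, apply Step 1 to the pair alone, with $K=-k^2$ and $\eta=0$. The difference $d$ between the exact solution and the trial vector decays exponentially and solves the pair equation with source $\mathcal E|e\rangle$. Taking the imaginary part of its energy identity gives $\|d_e\|\le\|\mathcal E\|/\gamma_e$. Integration by parts gives $t_k-J=\Omega^2\langle\tilde{\mathcal E}|d_e\rangle$. Equations (17) and (24) then imply

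$$
J[\cos k\cdot r]=t-\frac{k^2t^2}{8\pi}(\hat\kappa^{-1})_{cc}+O(R^7k^4+e^{-cR}).
$$

For $k>k_0$ the same estimate holds trivially, because $|J|\le CR^3k^4$. Equations (13), (20) and (26) now give Eqs. (7) and (8). ∎

*The interacting gas.—* We prove Theorem 2 in three steps. The ground state is smooth, positive and translation invariant.

**Step 1: correlations.** Put $\mu=n\int V$ and $\xi=n^{-1/2}$. Adding atoms in the constant orbital shows that the ground-state energies obey $E_N-E_{N-k}\le k\mu$. Let $S=\{1,\dots,k\}$, and let $V_S$ be the sum of all interactions involving an atom of $S$. For smooth real $u$, integration over the atoms outside $S$ gives

$$
\tfrac14\nabla_S^2\int u^2\ge\int\Big[\tfrac12|\nabla_Su|^2+(V_S-k\mu)u^2-u(H-E)u\Big]. \tag{27}
$$

This is an inequality of Hoffmann-Ostenhof type [16].

For $u=\Psi$, it shows that the $k$-body density satisfies $\nabla^2\rho_k\ge-C\xi^{-2}\rho_k$. Let $\mathcal N$ count the atoms in a cube $I$ of side $\xi$. The mean-value inequality, Hölder's inequality and translation invariance give

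$$
\rho_k\le C\xi^{-3k}\langle\mathcal N^k\rangle. \tag{28}
$$

To bound the moments, we first show that $\mathcal N\ge2$ atoms in $I$ have Neumann energy at least $c\mathcal N^2/\xi^3$. Choose $r_1$ such that $V$ is bounded away from zero for $|x|\le2r_1$. Divide $I$ into $\lfloor(\mathcal N/2)^{1/3}\rfloor^3$ cells of side $d$.

- If $d\ge r_1$, at least $\mathcal N/2$ atoms share a cell with another atom. For any ball of radius $r_1$ centered in a cell, the Poincaré–Sobolev inequality gives
$$
\int_{\rm cell}|u|^2\le Cd^3\Big(\int_{\rm cell}|\nabla u|^2+\int_{\rm ball\,\cap\,cell}|u|^2\Big).
$$
Each such atom thus contributes at least $c/d^3\ge c'\mathcal N/\xi^3$.
- If $d<r_1$, use $\lceil\xi/r_1\rceil^3\le\mathcal N/2$ cells instead. All pairs within a cell interact, and convexity gives at least $c\mathcal N^2/\xi^3$ such pairs.

Now integrate Eq. (27), with $u=\Psi$, against a nonnegative cutoff on scale $\xi$ that equals 1 on $I^k$. Summing over labels bounds the expectation of $(\mathcal N-1)\cdots(\mathcal N-k+1)$ times the energy in $I$ by $C\xi^{-2}\langle\mathcal N^k\rangle$. With the energy bound just proved,

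$$
\langle\mathcal N^{k+1}\rangle\le C\xi\,\langle\mathcal N^k\rangle.
$$

Since $\langle\mathcal N\rangle=\xi$, induction and Eq. (28) give $\rho_k\le C_kn^k$. This is Eq. (25) without derivatives.

For derivatives, take $u=\partial^\beta\Psi$. Then $(H-E)u=[H,\partial^\beta]\Psi$ contains only lower derivatives of $\Psi$. Their coefficients are bounded by a constant times one plus the number of atoms within $r_0$ of $S$. Integrate Eq. (27) against cutoffs on the unit scale. This gives Eq. (25) at order $|\beta|+1$ for $k$ atoms from the bounds at orders up to $|\beta|$ for $k$, $k+1$ and $k+2$ atoms. Induction completes Eq. (25).

**Step 2: the shape of a pair.** For the pair $(1,2)$, write $H-E=h_b+K+W$. Here $h_b=-\nabla_r^2+V$, and $W$ couples the pair to the spectators. Let $\ell=n^{-1/4}$ and $u=\theta_\ell(r)\Psi$, where $\theta_\ell$ is a cutoff on scale $\ell$ that equals 1 on $B$. The operators $h_b$ and $K+2\mu$ commute and are nonnegative. Hence

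$$
\|h_bu\|\le\|(h_b+K+2\mu)u\|\le\|Wu\|+\|[\nabla_r^2,\theta_\ell]\Psi\|+2\mu\|u\|.
$$

Step 1 gives $N\|u\|^2\le Cn\ell^3$ and $N\|Wu\|^2\le Cn^2\ell^3$. Equation (27) with $k=2$, integrated against a cutoff in $r$, gives $N\int_{r<2\ell}|\nabla_r\Psi|^2\le Cn\ell$. Therefore

$$
N\|h_bu\|^2\le C(n^2\ell^3+n/\ell)\le Cn^{5/4}. \tag{29}
$$

Consider the space of functions $y$ on $\mathbb R^3$ with $y(0)=0$, $\nabla y\in L^6$ and norm $\|\nabla^2y\|_2<\infty$. The Sobolev and Morrey inequalities give $|y(r)|\le Cr^{1/2}\|\nabla^2y\|_2$. As a map from this space to $L^2$, $h_b$ is an isometry plus a compact operator.

This map is injective. A solution of $h_by=0$ with such growth tends to a constant at infinity, so by the maximum principle it is a multiple of $f$. Since $f(0)>0$, it vanishes. It follows that $\|\nabla^2y\|_2\le C\|h_by\|_2$.

Apply this at fixed $X$ and spectators to $y=u-u(0)f/f(0)$, for which $h_by=h_bu$. We get $\|y\|_{H^2(B)}\le CR^2\|h_bu\|_2$. On $B$ we have $\psi-A^{(0)}[\psi]f=y-A^{(0)}[y]f$, so Eq. (29) gives

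$$
D\le CR^4n^{5/4}.
$$

**Step 3: the contact.** Decompose $\psi$ into $A^{(0)}f$ and the remainder. The Cauchy–Schwarz inequality gives

$$
\langle\!\langle J\rangle\!\rangle=\tau P+O\big(\sqrt{R^3PD}+D+e^{-cR}P\big).
$$

The same decomposition in $\langle\!\langle\int V|\psi|^2\rangle\!\rangle=\mathcal C\int Vf^2$ gives $P=\mathcal C+O(\sqrt{PD}+D)$. With Eq. (20), these estimates prove Eq. (9).

For the last assertion we use the theorem of Dyson and of Lieb and Yngvason [17,18]. For a nonnegative radial potential of finite range, the ground-state energy per atom in the thermodynamic limit is $2\pi a_bn[1+o(1)]$ as $n\to0$.

Apply it to $\lambda V$. The energy is concave in $\lambda$, so $\langle\sum V\rangle/N$ lies between the difference quotients formed with $\lambda=1\pm\delta$. The variational principle for the scattering length gives $4\pi\,da_b/d\lambda=\int Vf^2$ at $\lambda=1$. Taking $\mathcal V\to\infty$, then $n\to0$, and then $\delta\to0$ yields $\mathcal C/n\to1$. ∎

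*Conclusions.—* We have turned the link between slow light and the polaron tail into a closed formula with a proved many-body error. The real light shift of Ref. [7] is replaced by the complex energy $z_*$, and the condensate density by the pair density of the gas. In the ideal gas, changing the three-body parameter alters the signal by at most $O(n^2\ln^6n)$. Up to logarithms, this is the order at which three-body terms enter the operator product expansion [8].

The constants in our bounds are not explicit, and we have not shown them to be uniform in the laser parameters. We do not claim that the logarithms or the exponent $9/8$ are optimal. Interacting gases at nonzero temperature are covered by the Proposition, but estimating $P$, $D$ and $Q$ for them is left open. Photon recoil and radiative exchange between atoms lie outside the model.
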